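\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\gf}{\mathrm{GF}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\MAut}{\mathrm{MAut}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof that Narrow-Sense Antiprimitive BCH Codes\\
Support the Witt Spherical Geometry Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\delta$ be a prime power and let $q=\delta^m$ with $m\ge2$. Liu, Ding, Mesnager, Tang and Tonchev proved that the narrow-sense BCH code over $\gf(q)$ of length $q+1$ and designed distance $\delta$ has minimum distance $\delta+1$ and a $3$-transitive automorphism group, and that its minimum weight codewords support the Witt design $S(3,\delta+1,q+1)$. We give a short, self-contained proof. After a change of coordinates, the parity checks of the code are the binary forms of degree $2\delta-2$ in the ideal $(X^\delta,Y^\delta)$. Linear substitutions preserve this ideal, which gives the automorphisms. One explicit parity check bounds the minimum distance, and a second one determines the supports of minimum weight. We also recover the parameters of the dual code, the classification of $\PGL(2,q)$-invariant codes in the defining characteristic, and the $p$-ranks of the invariant designs.
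\end{abstract}

\section{Introduction}

A $k$-dimensional subspace of $\gf(q)^n$ with minimum Hamming distance $d$ is called an $[n,k,d]_q$ \emph{linear code}. Suppose that $\gcd(n,q)=1$ and that $\beta$ has multiplicative order $n$ in an extension of $\gf(q)$. The \emph{narrow-sense BCH code} $\C_{(q,n,\delta,1)}$ is the cyclic code formed by the vectors $(c_0,\dots,c_{n-1})\in\gf(q)^n$ with $\sum_j c_j\beta^{je}=0$ for $1\le e\le\delta-1$. The codes of length $q+1$ belong to the \emph{antiprimitive} class. The designed distance $\delta$ is a lower bound on the minimum distance \cite{HP}, but the exact distance and the codewords attaining it are usually hard to find.

Codes supporting Witt's Steiner systems $S(3,\delta+1,\delta^m+1)$ \cite{Witt} were found for $\delta=3$ in \cite{DT} and for $\delta=4$ in \cite{DTT,TD}. Liu, Ding, Mesnager, Tang and Tonchev \cite{LDMTT} then treated every prime power $\delta$. Their main result concerns $\C=\C_{(q,q+1,\delta,1)}$ with $q=\delta^m$ and $m\ge2$, and it has four parts:
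\begin{enumerate}
\item[(a)] $\C$ has parameters $[q+1,\,q-2\delta+3,\,\delta+1]_q$;
\item[(b)] for $\delta\ge3$, the dual $\C^\perp$ has parameters $[q+1,\,2\delta-2,\,q-2\delta+3]_q$;
\item[(c)] $\C$ and $\C^\perp$ admit explicit $3$-transitive groups of monomial automorphisms;
\item[(d)] the supports of the minimum weight codewords of $\C$ form a design isomorphic to the Witt spherical geometry design $S(3,\delta+1,q+1)$.
\end{enumerate}
Their proof works on the group of $(q+1)$-th roots of unity. It uses the stabilizer of that group in $\PGL(2,q^2)$, trace representations, two double binomial expansions, a congruence for binomial coefficients, a descent lemma, and generalized Vandermonde determinants. See \cite{WQH,WZ} for recent work on these codes and their relatives.

In this paper we prove (a)--(d) without any of those tools. The starting point is that a monomial $X^iY^j$ of degree $2\delta-2$ satisfies $i\ne j$ exactly when it is divisible by $X^\delta$ or by $Y^\delta$. Consequently the parity checks of $\C$ make up one graded piece of the ideal $(X^\delta,Y^\delta)$, which does not depend on the choice of coordinates. We then test a codeword of small weight against a multiple of the $\delta$-th power of a linear form, and against a multiple of $X^\delta Y-XY^\delta$.

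Several ingredients have appeared before. Wang, Wu and Hu \cite{WWH} obtain $3$-designs from $\GL(2,q)$-invariant spaces of binary forms, and pass between the projective line and the roots of unity by the Cayley transform, as we do; see also \cite{BK}. The closest geometric work is that of Durante, Longobardi and Pepe \cite{DLP}, which extends \cite{GP}. The auxiliary code $\D$ below is one of their twisted Veronese codes, and they find the minimum distance and the minimum weight supports of such codes. Our lower bound on the distance is their argument with a product of linear forms. To show that a minimum weight support lies on a subline, they use the Grassmann embedding of a scroll, a lemma of Lunardon and a projection argument. They do not consider BCH codes. Our contribution is the identification of $\C$ with $\D$ through the ideal $(X^\delta,Y^\delta)$, together with the replacement of the determinant and Grassmannian arguments by a single parity check. No result of these papers is used in our proofs.

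The paper is arranged as follows. Sec.~\ref{sec:prel} fixes notation. Sec.~\ref{sec:action} introduces the space of forms and the action of $\GL(2,q)$. Sec.~\ref{sec:invariant} reproves the classification of invariant codes in \cite{LDMTT}, and is needed only for the $p$-ranks. Sec.~\ref{sec:BCH} proves (a)--(d), and Sec.~\ref{sec:concl} summarizes the argument.

\section{Preliminaries}\label{sec:prel}

Let $p$ be a prime and $\delta>1$ a power of $p$. Except in Sec.~\ref{sec:invariant}, we assume that $q=\delta^m$ with $m\ge2$. In particular $q\ge2\delta$.

\subsection{Linear codes and designs}

A \emph{monomial map} permutes the coordinates of a vector and multiplies them by nonzero scalars. If it carries one code onto another, then the map with the same permutation and the inverse scalars carries the first dual code onto the second. The monomial maps preserving a code $\mathcal E$ form the group $\MAut(\mathcal E)$. A subgroup is called $3$-\emph{transitive} if its permutation parts act $3$-transitively on the coordinates. We write $\cB_k(\mathcal E)$ for the set of supports of the codewords of weight $k$.

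A Steiner system $S(3,k,v)$ is a family of $k$-subsets of a $v$-set, called blocks, such that any three points lie in exactly one block. The $p$-\emph{rank} of a family of subsets is the dimension of the $\gf(p)$-span of their incidence vectors.

\subsection{The projective line and the Witt designs}

We represent the points of $\PG(1,q)=\gf(q)\cup\{\infty\}$ by the column vectors $v_t=(t,1)^T$ for $t\in\gf(q)$ and $v_\infty=(1,0)^T$. For $g\in\GL(2,q)$, the equation
\begin{equation}\label{eq:g}
gv_t=\lambda_t\,v_{g(t)},\qquad \lambda_t\in\gf(q)^*,
\end{equation}
defines scalars $\lambda_t$ and the usual $3$-transitive action $t\mapsto g(t)$ of $\PGL(2,q)$. The \emph{Witt spherical geometry design} has point set $\PG(1,q)$, and its blocks are the images under $\PGL(2,q)$ of
\[
B_0=\gf(\delta)\cup\{\infty\}.
\]

A \emph{form} is a homogeneous polynomial $F(X,Y)$ over $\gf(q^2)$, and $F(t)$ stands for $F(v_t)$. A nonzero form of degree $k$ has at most $k$ zeros on $\PG(1,q)$. We put
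\[
\ell_t=X-tY\quad(t\in\gf(q)),\qquad \ell_\infty=Y,\qquad \Delta=X^\delta Y-XY^\delta .
\]
The only zero of $\ell_t$ is $t$, and the set of zeros of $\Delta$ is $B_0$.

\subsection{The parity checks of the BCH code}

We index the coordinates of $\C=\C_{(q,q+1,\delta,1)}$ by $U=\{u\in\gf(q^2):u^{q+1}=1\}$. Raising $\sum_u c_uu^e=0$ to the $q$-th power replaces $e$ by $-e$. Therefore
\begin{equation}\label{eq:C}
\C=\Big\{c\in\gf(q)^U:\ \sum_{u\in U}c_uu^e=0\ \text{ for }0<|e|<\delta\Big\}.
\end{equation}

\section{Binary forms and an action of $\GL(2,q)$}\label{sec:action}

\subsection{An invariant space of forms}

Let $W$ be the space of forms of degree $2\delta-2$ in the ideal $I=(X^\delta,Y^\delta)$ of $\gf(q^2)[X,Y]$. It has a basis consisting of the $2\delta-2$ monomials
\begin{equation}\label{eq:basis}
X^iY^j,\qquad i+j=2\delta-2,\quad i\ne j.
\end{equation}
The ideal $I$ contains $\Delta$. It also contains the $\delta$-th power of every linear form, because $(aX+bY)^\delta=a^\delta X^\delta+b^\delta Y^\delta$.

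\begin{lemma}\label{lem:W}
If $L$ and $M$ are linearly independent linear forms, then $F\mapsto F(L,M)$ maps $W$ onto $W$. In particular, the forms $L^iM^j$ with $i+j=2\delta-2$ and $i\ne j$ span $W$.
\end{lemma}

\begin{proof}
The substitution maps $W$ into $W$, since $L^\delta,M^\delta\in I$. It is linear and injective, so it is onto.
\end{proof}

\subsection{A code on the projective line}

Define
\begin{equation}\label{eq:D}
\D=\Big\{w\in\gf(q)^{\PG(1,q)}:\ \sum_{t\in\PG(1,q)}w_tF(t)=0\ \text{ for all }F\in W\Big\}.
\end{equation}
The sum in \eqref{eq:D} cannot have exactly one nonzero term. Hence:
\begin{equation}\tag{$*$}
\text{no $F\in W$ is nonzero at exactly one point of the support of a word of $\D$.}
\end{equation}

For $g\in\GL(2,q)$, with $\lambda_t$ as in \eqref{eq:g}, define a monomial map $\rho_g$ by
\[
(\rho_gw)_{g(t)}=\lambda_t^{2\delta-2}w_t .
\]
By \eqref{eq:g}, we have $\rho_{gh}=\rho_g\rho_h$.

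\begin{lemma}\label{lem:action}
The maps $\rho_g$ form a $3$-transitive subgroup of $\MAut(\D)$. In particular, each $\cB_k(\D)$ is invariant under $\PGL(2,q)$.
\end{lemma}

\begin{proof}
Let $w\in\D$ and $F\in W$. Then $F\circ g\in W$ by Lemma~\ref{lem:W}, so
\[
\sum_t(\rho_gw)_{g(t)}F(g(t))=\sum_t w_tF(\lambda_tv_{g(t)})=\sum_t w_t\,(F\circ g)(t)=0 .\qedhere
\]
\end{proof}

\section{Codes invariant under $\PGL(2,q)$}\label{sec:invariant}

In this section $q$ is any power of $p$, and $\PGL(2,q)$ acts by permuting coordinates, without scalars. We write $\one$ for the all-one vector and $\varepsilon_t$ for the unit vector at $t$. The next two statements are proved in \cite{DTT} for $p=2$ and in \cite{LDMTT} for all $p$. The proof below is the classical one for the irreducibility of the Steinberg module (see \cite{Hum}), written out for the projective line.

\begin{theorem}\label{thm:inv}
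Let $K$ be a field of characteristic $p$. The $\PGL(2,q)$-invariant subspaces of $K^{\PG(1,q)}$ are $\{0\}$, $\langle\one\rangle$, $\langle\one\rangle^\perp$ and the whole space.
\end{theorem}

\begin{proof}
These four spaces are invariant. Suppose that an invariant subspace $\mathcal E$ contains a nonconstant vector $c$, and put $\sigma=\sum_tc_t$. Some coordinate of $c$ differs from $\sigma$, so by transitivity we may assume that $c_\infty\ne\sigma$. Add up the images of $c$ under the $q$ translations $t\mapsto t+b$. The result is $qc_\infty=0$ at $\infty$ and $\sigma-c_\infty\ne0$ at every other point. Thus $\one-\varepsilon_\infty\in\mathcal E$, and then $\one-\varepsilon_t\in\mathcal E$ for every $t$. The differences of these vectors span the hyperplane $\langle\one\rangle^\perp$, so $\mathcal E$ is that hyperplane or the whole space.
\end{proof}

\begin{corollary}\label{cor:rank}
Let $1\le k\le q$. A nonempty $\PGL(2,q)$-invariant family of $k$-subsets of $\PG(1,q)$ has $p$-rank $q$ if $p\mid k$, and $q+1$ otherwise.
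\end{corollary}

\begin{proof}
The incidence vectors are nonconstant, so their span contains $\langle\one\rangle^\perp$. They lie in $\langle\one\rangle^\perp$ exactly when $p\mid k$.
\end{proof}

\section{The narrow-sense BCH codes of length $q+1$}\label{sec:BCH}

We first identify $\C$ with $\D$. Fix $\theta\in\gf(q^2)\setminus\gf(q)$ and take the independent linear forms
\[
L=X+\theta Y,\qquad M=X+\theta^qY.
\]
For $t\in\PG(1,q)$ we have $M(t)=L(t)^q\ne0$. Hence
\[
\phi(t)=L(t)/M(t)\in U,\qquad N(t)=L(t)M(t)\in\gf(q)^* .
\]
The linear fractional map $\phi$ is injective and $|U|=q+1$, so $\phi$ is a bijection from $\PG(1,q)$ to $U$. Define a monomial map $T$ by
\[
(Tw)_{\phi(t)}=N(t)^{\delta-1}w_t .
\]

\begin{lemma}\label{lem:equiv}
The map $T$ carries $\D$ onto $\C$.
\end{lemma}

\begin{proof}
For $w\in\gf(q)^{\PG(1,q)}$ we have
\[
\sum_{u\in U}(Tw)_uu^e=\sum_{t\in\PG(1,q)}w_t\,L(t)^{\delta-1+e}M(t)^{\delta-1-e}.
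\]
By Lemma~\ref{lem:W}, the forms $L^{\delta-1+e}M^{\delta-1-e}$ with $0<|e|<\delta$ span $W$. Now compare \eqref{eq:C} with \eqref{eq:D}.
\end{proof}

It is therefore enough to find the parameters and the supports for $\D$.

\begin{theorem}\label{thm:param}
The code $\C_{(q,q+1,\delta,1)}$ has parameters $[q+1,\,q-2\delta+3,\,\delta+1]_q$.
\end{theorem}

\begin{proof}
The values of the monomials \eqref{eq:basis} are the rows of a parity-check matrix of $\D$ over $\gf(q)$. These rows are independent, because a nonzero form in $W$ has at most $2\delta-2<q+1$ zeros. So $\dim\D=q-2\delta+3$.

Suppose that a nonzero word of $\D$ has support $S$ with $|S|\le\delta$, and fix $x\in S$. Choose points $t_1,\dots,t_{\delta-1}$, different from $x$, that include all of $S\setminus\{x\}$. The form
\[
\ell_{t_1}^{\,\delta}\,\ell_{t_2}\cdots\ell_{t_{\delta-1}}
\]
lies in $I$ and has degree $2\delta-2$, so it belongs to $W$. On $S$ it is nonzero only at $x$, contrary to $(*)$. The minimum distance is therefore at least $\delta+1$.

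Finally, the incidence vector of $B_0$ is a word of $\D$ of weight $\delta+1$. Indeed, $\sum_{t\in\gf(\delta)}t^i$ equals $-1$ if $i$ is a positive multiple of $\delta-1$, and $0$ otherwise. So every monomial in \eqref{eq:basis} other than $X^{2\delta-2}$ sums to $0$ over $\gf(\delta)$ and vanishes at $\infty$. The monomial $X^{2\delta-2}$ sums to $-1$ over $\gf(\delta)$ and equals $1$ at $\infty$.
\end{proof}

\begin{theorem}\label{thm:dual}
For $\delta\ge3$, the code $\C_{(q,q+1,\delta,1)}^\perp$ has parameters $[q+1,\,2\delta-2,\,q-2\delta+3]_q$, and so is almost MDS.
\end{theorem}

\begin{proof}
The dimension follows from Theorem~\ref{thm:param}. The words of $\D^\perp$ are the vectors $(F(t))_t$, where $F\in W$ has coefficients in $\gf(q)$. A nonzero such $F$ has at most $2\delta-2$ zeros. This bound is attained by $\Delta\,\ell_{t_1}\cdots\ell_{t_{\delta-3}}$, where the $t_i$ are distinct points outside $B_0$. Such points exist because $q-\delta\ge\delta-3$.
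\end{proof}

Lemmas~\ref{lem:action} and~\ref{lem:equiv} already show that $\C$ and $\C^\perp$ have $3$-transitive automorphism groups. The next theorem only rewrites the maps $\rho_g$ in the coordinates $U$, to recover the explicit groups of \cite{LDMTT}. For $a,b\in\gf(q^2)$ with $a^{q+1}\ne b^{q+1}$, and for $u\in U$, put
\[
\gamma(u)=\frac{b^qu+a^q}{au+b},\qquad \mu(u)=(au+b)^{(q+1)(\delta-1)} .
\]

\begin{theorem}\label{thm:aut}
As $(a,b)$ varies, the maps $c\mapsto(\mu(u)^{-1}c_{\gamma(u)})_{u\in U}$ form a $3$-transitive subgroup of $\MAut(\C)$, and the maps $c\mapsto(\mu(u)c_{\gamma(u)})_{u\in U}$ form a $3$-transitive subgroup of $\MAut(\C^\perp)$.
\end{theorem}

\begin{proof}
The maps $T\rho_gT^{-1}$ form a $3$-transitive subgroup of $\MAut(\C)$. As $g$ runs through the $2\times2$ matrices over $\gf(q)$, the form $M\circ g=aL+bM$ runs through all linear forms. Raising the coefficients to the $q$-th power gives $L\circ g=b^qL+a^qM$. So $g$ is invertible exactly when $a^{q+1}\ne b^{q+1}$. For such $g$, evaluate both forms at $v_t$ and write $u=\phi(t)$:
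\[
\lambda_tL(g(t))=M(t)(b^qu+a^q),\qquad \lambda_tM(g(t))=M(t)(au+b).
\]
The quotient of these equations is $\phi(g(t))=\gamma(u)$. The $(q+1)$-th power of the second is $\lambda_t^2N(g(t))=N(t)(au+b)^{q+1}$. Hence $(T\rho_gT^{-1}c)_{\gamma(u)}=\mu(u)c_u$, and the first map in the statement is $(T\rho_gT^{-1})^{-1}$. Inverting the scalars gives the assertion for $\C^\perp$.
\end{proof}

We now come to the central result.

\begin{theorem}\label{thm:design}
The bijection $\phi$ is an isomorphism from the Witt spherical geometry design $S(3,\delta+1,q+1)$ onto $\big(U,\cB_{\delta+1}(\C_{(q,q+1,\delta,1)})\big)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:equiv}, we must show that $\cB=\cB_{\delta+1}(\D)$ is the orbit of $B_0$ under $\PGL(2,q)$. We saw in the proof of Theorem~\ref{thm:param} that $B_0\in\cB$, and $\cB$ is invariant by Lemma~\ref{lem:action}. By $3$-transitivity, it remains to prove that a set $S\in\cB$ containing $\infty,0,1$ equals $B_0$. This will also show directly that any three points lie in exactly one block.

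Suppose that $S$ has a point $x\notin B_0$. Then $\delta\ge3$, and we can write
\[
S=\{\infty,0,1,x,t_1,\dots,t_{\delta-3}\}.
\]
The form
\[
\Delta\,\ell_{t_1}\cdots\ell_{t_{\delta-3}}
\]
lies in $I$ and has degree $2\delta-2$, so it belongs to $W$. On $S$ it is nonzero only at $x$, contrary to $(*)$. Hence $S\subseteq B_0$. Both sets have $\delta+1$ points, so $S=B_0$.
\end{proof}

Since $p\nmid\delta+1$, Corollary~\ref{cor:rank} gives the remaining result of \cite{LDMTT}.

\begin{corollary}\label{cor:Witt}
The Witt spherical geometry design $S(3,\delta+1,\delta^m+1)$ has $p$-rank $\delta^m+1$.
\end{corollary}

\begin{example}
Let $\delta=5$ and $q=25$. A parity-check matrix of $\D$ has the columns
\[
(1,t,t^2,t^3,t^5,t^6,t^7,t^8)^T\quad(t\in\gf(25))\qquad\text{and}\qquad(0,\dots,0,1)^T .
\]
The code has parameters $[26,18,6]_{25}$, and its words of weight $6$ are supported on the $\binom{26}{3}/\binom{6}{3}=130$ blocks of $S(3,6,26)$. Two minimum weight words with the same support are proportional, so there are $24\cdot130=3120$ such words. This agrees with the weight enumerator given in \cite{LDMTT}.
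\end{example}

\section{Summary and concluding remarks}\label{sec:concl}

We have reproved the main result of \cite{LDMTT} for every prime power $\delta$ and every $m\ge2$. The proof has three steps.
\begin{itemize}
\item The ideal $(X^\delta,Y^\delta)$ is unchanged by invertible linear substitutions (Lemma~\ref{lem:W}). Substitutions over $\gf(q)$ give the automorphisms (Lemma~\ref{lem:action}), and one substitution over $\gf(q^2)$ gives the BCH code (Lemma~\ref{lem:equiv}).
\item The parity check $\ell_{t_1}^{\,\delta}\ell_{t_2}\cdots\ell_{t_{\delta-1}}$ excludes weights up to $\delta$, and the incidence vector of $B_0$ is a word of $\D$ of weight $\delta+1$ (Theorem~\ref{thm:param}).
\item The parity check $\Delta\,\ell_{t_1}\cdots\ell_{t_{\delta-3}}$ forces every support of size $\delta+1$ to be a block of the Witt design (Theorem~\ref{thm:design}). It also gives the minimum distance of the dual code (Theorem~\ref{thm:dual}).
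\end{itemize}
The classification of invariant codes and the $p$-ranks follow separately from one sum over translations (Theorem~\ref{thm:inv} and Corollaries~\ref{cor:rank} and~\ref{cor:Witt}).

\end{document}
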